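# Global convergence, linear spreading and chemotactic speed-up in a damage-driven inflammation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambino, Gargano, Rizzo and Sciacca proved uniform persistence above threshold for a chemotaxis model of muscle damage, and an upper spreading bound on the line without chemotaxis. We improve persistence to exponential convergence to the positive equilibrium, for all supercritical kinetic parameters and an explicit range of chemotactic sensitivities. In every dimension and for every sensitivity, damage spreads at least at the linear speed $s^*$. It spreads at exactly that speed in an explicit range of sensitivities. Linear speed selection is nevertheless false in general: we construct compactly supported data that spread faster than any prescribed multiple of $s^*$.

## 1. Known and new results

The model of [1] for $U=(h,d,m,c)$ is

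$$
\begin{aligned}
h_t&=\sigma z+\rho d-\alpha mh, & m_t&=\Delta m-\nabla\cdot(mb)+f(c)-m,\\
d_t&=\alpha mh-\eta d, & c_t&=D_c\Delta c+rd-\mu c,
\end{aligned}\tag{1}
$$

where

$$z=1-h-d,\quad \eta=\delta+\rho,\quad f(c)=\frac c{1+c},\quad b=\chi\phi(c)\nabla c,\quad \phi(c)=\frac{\kappa^2}{(\kappa+c)^2}.$$

The unknowns $h,d,z,m,c$ are nonnegative. The sensitivity $\chi$ (called $\chi_0$ in [1]) is nonnegative, and the other parameters are positive. **Throughout, $\mathcal R_D:=\alpha r/(\eta\mu)>1$.** The constant equilibria are $E_0=(1,0,0,0)$ and a unique positive state $E_+=(h^*,d^*,m^*,c^*)$. Initial data are *active* if $(d,m,c)(0)\not\equiv0$.

Let $\lambda_1(\gamma)$ be the largest real root of

$$(\lambda+\eta)(\lambda+1-\gamma^2)(\lambda+\mu-D_c\gamma^2)=\alpha r .$$

All three factors are positive at this root. The linear speed is $s^*=\min_{\gamma>0}\lambda_1(\gamma)/\gamma$. Fix a minimizer $\gamma^*$.

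### Previous results

The best results I know for (1) are those of [1].

* **(K1)** $E_+$ is locally stable for the spatially homogeneous system.
* **(K2)** Consider a bounded connected $C^{2+\eta_0}$ domain $\Omega\subset\mathbb R^n$ with Neumann conditions. Take $h(0),d(0)\in L^\infty$ and $m(0),c(0)\in W^{2-2/p,p}$ with zero normal derivative, where $p>n+2$. There is a unique global strong solution. It satisfies $\limsup_{t\to\infty}\|c\|_\infty\le r/\mu$, and $m,c$ are eventually bounded in $W^{1,\infty}$ independently of the data. For active data, $h,d,m,c$ are eventually bounded below, uniformly in $x$, by a positive constant independent of the data. This last statement is the main theorem of [1].
* **(K3)** If $n=1$, $\chi=0$ and $(d,m,c)(0)$ has compact support, then $\sup_{|x|\ge st}(d+m+c)\to0$ for every $s>s^*$.

That paper leaves open convergence to $E_+$ (even for the ODE), the spatial stability of $E_+$, any lower spreading bound, travelling waves, and whether the nonlinear system selects $s^*$.

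### New results

Put $\lambda^*=\gamma^*s^*$ and

$$A=\lambda^*+1-\gamma^{*2},\quad B=\lambda^*+\mu-D_c\gamma^{*2},\quad w=\frac{A(\lambda^*+2\eta)(B+\mu)}{\alpha r^2},\quad g=\frac r{2\sqrt{\mu D_c}}.$$

Define

$$\chi_c=\frac{2\sqrt{D_c/\mu}}{\max_{0\le c\le r/\mu}c\,\phi(c)},$$

and let $\chi_s$ be the positive root of

$$\frac{\gamma^*\chi}{\sqrt{wD_c}}+2\gamma^*g\chi+\frac{g^2\chi^2}2=1+A .$$

For the reference parameters of [1], with $\kappa=1$ and $\mathcal R_D=2$, these are $\chi_c\approx42$ and $\chi_s\approx39$.

**Theorem A (bounded domains).** In the setting of (K2), let $\chi<\chi_c$. There is $\omega>0$ such that every solution with active data satisfies
$$\|U(t)-E_+\|_{L^\infty(\Omega)}\le Ce^{-\omega t},$$
with $C$ depending on the data. For all sufficiently large $\chi$, $E_+$ is linearly unstable.

On $\mathbb R^n$ we take data for which $h,d,m,c,\nabla c$ are bounded and uniformly continuous. Solutions are global (Lemma 1).

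**Theorem B (spreading).** Let $n\ge1$ and let the data be active.

1. For every $\chi\ge0$ there is $\varepsilon>0$, depending only on $n$ and the parameters, such that
$$\liminf_{t\to\infty}\ \inf_{|x|\le st}\min\{d,m,c\}\ge\varepsilon\qquad(0\le s<s^*).$$
2. If $\chi<\chi_c$, then $\sup_{|x|\le st}|U-E_+|\to0$ for $0\le s<s^*$.
3. If $\chi<\chi_s$ and $(d,m,c)(0)$ has compact support, then
$$\lim_{\varrho\to\infty}\ \limsup_{t\to\infty}\ \sup_{|x|\ge s^*t+\varrho}|U-E_0|=0 .$$
So the spreading speed is exactly $s^*$.
4. If $\chi=0$, a travelling wave $U(x_1-st)$ with $U(-\infty)=E_+$ and $U(+\infty)=E_0$ exists if and only if $s\ge s^*$.

**Theorem C (failure of linear selection).** For every $\Theta>1$ there are parameters with $\mathcal R_D>1$ and $\chi>0$, and smooth data on $\mathbb R$ with $U(0)-E_0$ compactly supported, such that
$$\liminf_{t\to\infty}\ \sup_{x\ge\Theta s^*t}d(t,x)>0 .$$

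Thus neither Theorem A nor Theorem B(3) holds without a restriction on $\chi$. I do not claim that $\chi_c$ and $\chi_s$ are optimal. The parameters in Theorem C lie far outside the ranges simulated in [1].

### Related work and methods

Theorem A uses the classical Volterra function $x-1-\ln x$; see the survey [3]. The tissue equations have SIRS structure, and the return flow $z\to h$ is a known obstacle to global stability proofs when transmission is delayed [4]. Identity (8) below removes this obstacle for (1).

The principle behind B(1), that a small density forces a small drift, comes from work on Keller–Segel systems with logistic growth [5, 6, 7]. We combine it with the integral-equation approach of Diekmann and Thieme [8, 9], which also supplies the barriers for B(4).

For logistic Keller–Segel models, speed-up of waves by *repulsive* chemotaxis is proved in [10]. Speed-up by attraction to a consumed substance is observed numerically, and left open, in [7]. The mechanism of Theorem C resembles the travelling bands of Keller and Segel [11].

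## 2. Preliminaries

We use two known facts.

First, the tissue equations are linear in $(h,d,z)$, preserve the simplex, and contract zero-sum vectors exponentially when $m$ is bounded [1, Appendix A.7]. By variation of constants, two tissue trajectories driven by $m_1,m_2\in[0,K]$ satisfy

$$|(h_1,d_1)-(h_2,d_2)|(t)\le Ce^{-\omega_0(t-t_0)}+C\int_{t_0}^te^{-\omega_0(t-\tau)}|m_1-m_2|\,d\tau, \tag{2}$$

where $C,\omega_0>0$ depend only on $K$ and the parameters.

Second, for bounded $b$, the fundamental solution $\Gamma$ of $v_t=\Delta v-\nabla\cdot(bv)$ has Gaussian upper and lower bounds on bounded time intervals. The constants depend only on $n$, $\|b\|_\infty$ and the length of the interval (Aronson [2]).

**Lemma 1.** On $\mathbb R^n$, system (1) has a unique global bounded solution, and

$$\|c(t)\|_\infty\le e^{-\mu t}\|c(0)\|_\infty+\tfrac r\mu(1-e^{-\mu t}),\qquad \|\nabla c(t)\|_\infty\le e^{-\mu t}\|\nabla c(0)\|_\infty+g. \tag{3}$$

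There is $K$, independent of the data, such that eventually $m,c,|\nabla c|\le K$. For active data, $m>0$ for $t>0$. If $(d,m,c)(0)$ has compact support, then $d,m,c$ decay faster than any exponential in $x$, locally uniformly in $t\ge0$. So do $\nabla m,\nabla c$, locally uniformly in $t>0$.

*Proof.* Extend $f,\phi$ as constants for $c<0$. The Duhamel formulation is a contraction in $C([0,T];BUC^3\times BUC^1)$ for small $T$. Positivity of $\Gamma$ gives $m\ge0$. Hence the simplex is preserved and $c\ge0$.

Let $p_\tau$ be the heat kernel. Since $0\le d\le1$, every directional derivative of $p_{D_c\tau}*d$ is at most $(4\pi D_c\tau)^{-1/2}$. Duhamel's formula then gives (3), so $b$ is bounded.

The weight $\psi=e^{-\vartheta|x-x_0|}$ satisfies $\Delta\psi\le\vartheta^2\psi$ in distributions, so

$$\frac d{dt}\int m\psi\le(\vartheta^2+\vartheta\|b\|_\infty-1)\int m\psi+\int\psi . \tag{4}$$

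For small $\vartheta$ this bounds the mass of $m$ on unit balls, and the Gaussian upper bound then bounds $m$. This gives global existence and, by (3), the constant $K$. Positivity of $m$ follows from the Gaussian lower bound.

For the decay, use $h\le1$ and $f(c)\le c$, apply Gronwall's lemma in the supremum norm with weight $\min\{e^{\gamma|x|},j\}$, and let $j\to\infty$. Interior estimates give the decay of the gradients. ∎

**Lemma 2.** Let $U_j$ be solutions on $[-T_j,\infty)\times\mathbb R^n$, with $T_j\to\infty$ and $m_j,c_j,|\nabla c_j|\le K$. Along a subsequence, $(U_j,\nabla c_j)$ converges locally uniformly. The limit is an entire solution with bounded $\nabla m$, and it has the following properties.

* (a) If $m(0,0)=0$, then $U=E_0$ for $t\le0$.
* (b) $c\le r/\mu$, and for some $\underline h>0$ depending only on $K$ and the parameters,
$$h\ge\underline h,\qquad \inf d\ge\tfrac{\alpha\underline h}\eta\inf m,\qquad \inf c\ge\tfrac r\mu\inf d,\qquad \inf z\ge\tfrac\delta\sigma\inf d.$$

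*Proof.* Interior estimates bound $c_j$ in $W^{1,2}_p$ on unit cylinders, for every finite $p$. Thus $\nabla\cdot b_j$ is bounded in $L^p$ there, and $m_j$ is bounded in $W^{1,2}_p$ too. This gives compactness of $m_j,c_j$ and their gradients. By (2), $(h_j,d_j)$ then converges locally uniformly.

In (a), Duhamel's formula and $\Gamma>0$ give $m=c=0$ for $t\le0$. Then $d=0$, and $z=0$ because $z_t=\delta d-\sigma z$ and $z$ is bounded.

For (b), integrate from $t=-\infty$ the inequality $h_t\ge\min\{\sigma,\rho\}(1-h)-\alpha Kh$ and the equations for $d,c,z$. ∎

## 3. An entropy identity and the proof of Theorem A

Introduce $y=1-(1+\sigma/\delta)z$. Its equilibrium value is $h^*$, and

$$z_t=\delta(y-h),\qquad y_t=(\delta+\sigma)(h-y). \tag{5}$$

Write

$$H=\frac h{h^*},\quad D=\frac d{d^*},\quad Z=\frac z{z^*},\quad Y=\frac y{h^*},\quad M=\frac m{m^*},\quad S=\frac c{c^*},\quad F=\frac{f(c)}{f(c^*)}.$$

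With $G(x)=x-1-\ln x$ and $k_0=\rho h^*/(\eta d^*)$, define

$$V=\frac{h^*}{\eta d^*}G(H)+\frac1\eta G(D)+\frac{z^*}\delta G(Z)+\frac{k_0}{\delta+\sigma}G(Y)+G(M)+\frac1\mu G(S).$$

**Lemma 3.** Where $h,d,z,y,m,c>0$, we have $V_t=\nabla\cdot J-\mathcal D_0-\mathcal D_1$, with

$$
\begin{aligned}
J&=(1-1/M)(\nabla M-Mb)+\tfrac{D_c}\mu(1-1/S)\nabla S,\\
\mathcal D_1&=|\nabla\ln m|^2-\chi c\,\phi(c)\,\nabla\ln m\cdot\nabla\ln c+\tfrac{D_c}\mu|\nabla\ln c|^2,\\
\mathcal D_0&=hG(1/H)+(1-h)\big[G(1/Z)+G(Z/H)\big]+k_0\frac{(H-Y)^2}{HY}\\
&\quad+G(MH/D)+G(D/S)+G(F/M)+\big[G(S)-G(F)\big].
\end{aligned}
$$

Every term of $\mathcal D_0$ is nonnegative.

*Proof.* We use the identity

$$(1-1/v)(u-v)=G(u)-G(v)-G(u/v). \tag{6}$$

The equilibrium relations are $\alpha m^*h^*=\eta d^*$, $\sigma z^*=\delta d^*$, $m^*=f(c^*)$ and $rd^*=\mu c^*$. They give $d^*(D-Z)=y-h$, and hence

$$\frac{h^*}{\eta d^*}H_t=Z+k_0(Y-H)-MH,\qquad \frac1\eta D_t=MH-D .$$

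By (6), the first two terms of $V$ have time derivative

$$G(M)-G(D)-G(MH/D)+\big[Z(1-1/H)-\ln H\big]+k_0(1-1/H)(Y-H). \tag{7}$$

By (5), the $Y$-term contributes $k_0(1-1/Y)(H-Y)$. Added to the last term of (7), this gives $-k_0(H-Y)^2/(HY)$.

The $Z$-term contributes $(1-1/Z)(y-h)$. Since $y=1-(1-h^*)Z$ and $h^*=h/H$,

$$y-h=(1-h)(1-Z)-hZ(1-1/H).$$

It follows that

$$Z\Big(1-\frac1H\Big)-\ln H+\Big(1-\frac1Z\Big)(y-h)=-hG\Big(\frac1H\Big)-(1-h)\Big[G\Big(\frac1Z\Big)+G\Big(\frac ZH\Big)\Big]. \tag{8}$$

Indeed, after the substitution both sides are affine in $h$ for fixed $H,Z$. Both equal $1-1/H-\ln H$ at $h=1$, and both equal $2-1/Z-Z/H-\ln H$ at $h=0$.

By (6) and the chain rule, the last two terms of $V$ contribute

$$\nabla\cdot J-\mathcal D_1+G(F)-G(M)-G(F/M)+G(D)-G(S)-G(D/S).$$

Adding the contributions proves the identity. Finally, $F=S(1+c^*)/(1+c)$ lies between $1$ and $S$, so $G(F)\le G(S)$. ∎

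Suppose that, for some $\iota>0$,

$$h,d,z,y,m,c\in[\iota,1/\iota],\qquad \chi c\,\phi(c)\le(2-\iota)\sqrt{D_c/\mu}. \tag{9}$$

Then $V$ is comparable to $|U-E_+|^2$, and $\mathcal D_1$ controls $|\nabla m|^2+|\nabla c|^2$. Since $h,1-h\ge\iota$, the term $\mathcal D_0$ controls $(H-1)^2+(Z-1)^2$, and hence $(D-1)^2$. Through $G(D/S)$ and $G(MH/D)$ it then controls $(S-1)^2+(M-1)^2$. Also $|J|\le C(V+|\nabla m|^2+|\nabla c|^2)$. So there is $\omega_1>0$, depending only on $\iota$ and the parameters, with

$$\mathcal D_0+\mathcal D_1\ge\omega_1(V+|J|). \tag{10}$$

**Proof of Theorem A.** By (K2), (5), the equation $z_t=\delta d-\sigma z$ and $\chi<\chi_c$, condition (9) holds eventually, with $\iota$ independent of the data. The normal component of $J$ vanishes on $\partial\Omega$, so
$$\frac d{dt}\int_\Omega V\le-\omega_1\int_\Omega V.$$
Thus $U\to E_+$ exponentially in $L^2$. Interpolation with the $W^{1,\infty}$ bound gives exponential convergence of $m,c$ in $L^\infty$. Estimate (2) gives the same for $h,d$.

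For the instability, let $k>0$ be a Neumann eigenvalue of $-\Delta$. Linearize at $E_+$ in this mode and express the perturbations of $z,h,c,m$ through that of $d$. A number $\lambda>0$ is an eigenvalue if

$$\lambda+\eta+\alpha m^*\Big(1+\frac\delta{\lambda+\sigma}\Big)=\frac{\alpha h^*r\,[f'(c^*)+\chi\phi(c^*)m^*k]}{(\lambda+1+k)(\lambda+\mu+D_ck)} .$$

For large $\chi$ the right side is larger at $\lambda=0$, and it is smaller as $\lambda\to\infty$. So a positive root exists. ∎

**Corollary 4.** If $\chi<\chi_c$, any limit in Lemma 2 with $\inf m>0$ equals $E_+$.

*Proof.* Lemma 2(b) and (5) give (9) on $\mathbb R\times\mathbb R^n$. By (10), the bounded function $I(t)=\int e^{-\omega_1|x|}V\,dx$ satisfies $I'\le-\omega_1I$ on $\mathbb R$. Hence $I\equiv0$. ∎

## 4. Proof of Theorem B

### 4.1. Parts 1 and 2

Define measures in $(\tau,y)\in(0,\infty)\times\mathbb R^n$ by

$$\mathsf k_d=\alpha e^{-\eta\tau}d\tau\otimes\delta_0,\qquad \mathsf k_c=re^{-\mu\tau}p_{D_c\tau}(y)\,d\tau\,dy,\qquad \mathsf k_m=e^{-\tau}p_\tau(y)\,d\tau\,dy.$$

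Let $\mathsf k=\mathsf k_m*\mathsf k_c*\mathsf k_d$, with convolution in space and time. Its mass is $\mathcal R_D$.

For $R\ge2$, restrict each factor to $\Sigma_R=[1/R,R]\times\overline B_R$ and multiply it by $1-1/R$. Call the resulting convolution $\mathsf k^R$. It is rotation invariant, is supported in $[3/R,3R]\times\overline B_{2R}$, and increases to $\mathsf k$ as $R\to\infty$.

**Lemma 5.** For each $R$ there are $\varepsilon_R,T_R>0$ such that every solution with $m,c,|\nabla c|\le K$ on $[t-T_R,\infty)\times\mathbb R^n$ satisfies

$$m(t,x)\ge\min\{\varepsilon_R,\ (\mathsf k^R*m)(t,x)\}. \tag{11}$$

*Proof.* Otherwise, after translation, there are $U_j$ as in Lemma 2 with
$$m_j(0,0)<\min\{1/j,\ (\mathsf k^R*m_j)(0,0)\}.$$
By Lemma 2(a), along a subsequence $h_j\to1$, $c_j\to0$ and $b_j\to0$, locally uniformly on $\{t\le0\}$. Duhamel's formula gives

$$|\Gamma_j(0,0;-\tau,y)-p_\tau(y)|\le\int_{-\tau}^0\!\int|\nabla p_{-t}(x)|\,|b_j(t,x)|\,\Gamma_j(t,x;-\tau,y)\,dx\,dt .$$

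The $b_j$ are uniformly bounded. By the Gaussian upper bound, the right side therefore tends to zero uniformly on $\Sigma_R$.

So for large $j$ we have $\Gamma_j\ge(1-1/R)^{1/2}p_\tau$ on $\Sigma_R$. On $[-3R,0]\times\overline B_{2R}$ we also have $f(c_j)\ge(1-1/R)^{1/2}c_j$ and $h_j\ge1-1/R$. Insert these bounds successively in the Duhamel formulas for $m_j,c_j,d_j$ and discard nonnegative terms. This gives $m_j(0,0)\ge(\mathsf k^R*m_j)(0,0)$, a contradiction. ∎

Fix $0\le s<s^*$. For $\gamma\ge0$,

$$L(\gamma):=\int e^{\gamma(y_1-s\tau)}d\mathsf k=\frac{\alpha r}{(\gamma s+\eta)(\gamma s+1-\gamma^2)(\gamma s+\mu-D_c\gamma^2)} \tag{12}$$

if all three factors are positive, and $L(\gamma)=\infty$ otherwise. Since $\gamma s<\lambda_1(\gamma)$, we have $L>1$ on $[0,\infty)$.

Define $L_R$ in the same way from $\mathsf k^R$. For large $R$, the measure $\mathsf k^R$ charges $\{y_1>s\tau\}$, so $L_R(\gamma)\to\infty$ as $\gamma\to\infty$. The sets $\{L_R\le1\}$ are then compact and decrease to the empty set. We can therefore fix such an $R$ with $\min L_R>1$.

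Let $C_R$ bound $\tau+|y-v\tau|^2$ on the support of $\mathsf k^R$, for all $|v|\le s$. Choose $\beta>0$ with $e^{-\beta C_R}\min L_R>1$. For $|v|\le s$ set

$$\underline m(t,x)=a(t)\big(e^{-\beta|\xi|^2}-\iota\big)_+,\qquad \xi=x-vt,\qquad a(t)=\min\{\varepsilon_R,\ a_0e^{\beta t}\}.$$

Expand the square, and use rotation invariance and $a(t-\tau)\ge e^{-\beta\tau}a(t)$. This gives

$$\mathsf k^R*\underline m\ge a(t)\Big[e^{-\beta C_R}L_R(2\beta|\xi|)\,e^{-\beta|\xi|^2}-\iota\mathcal R_D\Big].$$

So $\mathsf k^R*\underline m\ge\underline m$, provided that

$$\big(e^{-\beta C_R}L_R(2\beta|\xi|)-1\big)\,e^{-\beta|\xi|^2}\ge\iota\mathcal R_D\quad\text{whenever } e^{-\beta|\xi|^2}>\iota .$$

Outside a ball independent of $\iota$, the first factor exceeds $\mathcal R_D$ and the inequality holds. Inside that ball it holds once $\iota\in(0,1)$ is small.

Choose $t_0>3R$ such that (11) holds for $t\ge t_0$. Since $m>0$, we can choose $a_0>0$ such that $m\ge\underline m$ on $[t_0-3R,t_0]$ for all $|v|\le s$. Induction in time steps of length $3/R$, using (11), gives $m\ge\underline m$ for all later times. Taking $v=x/t$, we obtain

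$$\liminf_{t\to\infty}\ \inf_{|x|\le st}m>0\qquad\text{for every } 0\le s<s^* .$$

Now let $t_j\to\infty$ and $|x_j|\le st_j$. Apply the last bound with a speed in $(s,s^*)$. It shows that every limit of $U(t_j+\cdot,x_j+\cdot)$ has $\inf m>0$.

Fix $R_1$, depending only on $n$ and the parameters, such that $\mathsf k^{R_1}$ has mass greater than $1$. Taking infima in (11) for the limit forces $\inf m\ge\varepsilon_{R_1}$. Lemma 2(b) now proves part 1, and Corollary 4 proves part 2. ∎

### 4.2. Part 3

Write $\gamma=\gamma^*$ and $\lambda=\lambda^*$. Since $\chi<\chi_s$, we can choose $\beta>g\chi$ such that

$$a:=\frac{1+A}2-\gamma\beta-\frac{\beta^2}4>\frac{\gamma\chi}{2\sqrt{wD_c}} .$$

By (3), $|b|\le\beta$ after some time $t_0>0$.

For a unit vector $e$, put $\psi=e^{\gamma x\cdot e-\lambda t}$ and $\|v\|^2=\int\psi|v|^2dx$. Lemma 1 justifies the integrations by parts below. Let
$$I=\int\psi\Big(\frac A\alpha d+m+\frac cB\Big)dx.$$
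Because $(\lambda+\eta)AB=\alpha r$, the linear terms in $I'$ cancel. Using $c-f(c)\ge f(c)^2$, we obtain

$$I'\le-A\int\psi m(1-h)-\|f(c)\|^2+\gamma\chi\|m\|\,\|\nabla c\| .$$

We absorb the last term with three quadratic estimates. In the first we use $hd\le1-h$.

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|d\|^2&\le-(\eta+\tfrac\lambda2)\|d\|^2+\alpha\int\psi m(1-h),\\
\tfrac12\tfrac d{dt}\|c\|^2&\le-D_c\|\nabla c\|^2-\tfrac{B+\mu}2\|c\|^2+r\|c\|\|d\|\le-D_c\|\nabla c\|^2+\tfrac{r^2}{2(B+\mu)}\|d\|^2,\\
\tfrac12\tfrac d{dt}\|m\|^2&\le-\|\nabla m\|^2-\tfrac{1+A}2\|m\|^2+\beta\|m\|\|\nabla m\|+\gamma\beta\|m\|^2+\|f(c)\|\|m\|\\
&\le-\tfrac a2\|m\|^2+\tfrac1{2a}\|f(c)\|^2 .
\end{aligned}
$$

By the definition of $w$, the functional $\mathcal I=I+\frac A{2\alpha}\|d\|^2+\frac w2\|c\|^2+a\|m\|^2$ satisfies

$$\mathcal I'\le-wD_c\|\nabla c\|^2-a^2\|m\|^2+\gamma\chi\|m\|\|\nabla c\|\le0\qquad(t\ge t_0).$$

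The value $\mathcal I(t_0)$ is bounded uniformly in $e$. Choosing $e=x/|x|$ gives
$$\int_{B_1(x)}m(t,\cdot)\le Ce^{-\gamma(|x|-s^*t)}.$$
If $t_j\to\infty$ and $|x_j|-s^*t_j\to\infty$, every limit of $U(t_j+\cdot,x_j+\cdot)$ therefore has $m(0,0)=0$. Lemma 2(a) gives $U(t_j,x_j)\to E_0$. ∎

### 4.3. Part 4

Part 1 excludes waves with $s<s^*$.

Let $s>s^*$ and $\xi=x_1-st$. The function $L$ in (12) is finite and continuous on $[0,\gamma^*]$, with $L(0)>1>L(\gamma^*)$. Let $\gamma$ be the last point of this interval where $L=1$. Put $\gamma'=\min\{2\gamma,\gamma^*\}$, so that $L(\gamma')<1$.

Take a continuous profile $0\le m\le\overline m:=\min\{1,e^{-\gamma\xi}\}$. By (2), it drives a unique entire tissue trajectory in the simplex, which is again a function of $\xi$. Set $c=\mathsf k_c*d$ and $\mathcal Tm=\mathsf k_m*f(c)$.

We have $d=\mathsf k_d*(mh)$ and $(1-h)_t\le\alpha m-\min\{\sigma,\rho\}(1-h)$. Hence $1-h$ and $c$ are at most $C\overline m$. Since $\overline m^2\le e^{-\gamma'\xi}$,

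$$\mathsf k*m-C_0e^{-\gamma'\xi}\le\mathcal Tm\le\min\{1,\ \mathsf k*m\}.$$

So for large $C_1$, the map $\mathcal T$ preserves the nonempty convex set
$$\{m:\ (e^{-\gamma\xi}-C_1e^{-\gamma'\xi})_+\le m\le\overline m\}.$$
It is continuous for locally uniform convergence, and its image is uniformly Lipschitz. The Schauder–Tychonoff theorem gives an active wave with $U(+\infty)=E_0$. Part 2, applied at $x=0$, gives $U(-\infty)=E_+$.

For $s=s^*$, take waves with speeds $s_j\downarrow s^*$. Part 1 applied to $E_+$ shows $\varepsilon\le m^*$. We may thus shift the waves so that $m_j(0)=\varepsilon/2$ and $m_j\le\varepsilon/2$ for $\xi\ge0$. A subsequence converges to an active wave of speed $s^*$, which tends to $E_+$ at $-\infty$ by part 2. Any limit of its translates towards $+\infty$ is a wave with $m\le\varepsilon/2$ everywhere. By part 1 this limit is not active, so it equals $E_0$. ∎

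## 5. Proof of Theorem C

We construct a large aggregate of $m$ that is trapped by the signal from recently damaged tissue. As the damage clears, the trap weakens and the tail of the aggregate reaches fresh tissue. The new damage pulls the aggregate forward. Recruitment is so slow that $s^*$ is tiny, but it still replaces the mass that the aggregate loses.

The letters $k,R,\gamma,\lambda,w$ have new meanings in this section.

### 5.1. Parameters and data

Let $\theta=10^{-6}$ and

$$q_1=\theta^4,\quad q_0=\theta^3,\quad q_2=\theta^2,\quad R=\theta^{3/2},\quad k=\theta^5,\quad \gamma=q_1/4 .$$

Then

$$q_2e^{1-R/q_2}\le\frac{q_1}{100},\qquad 12Rq_1<k<\min\Big\{\frac{q_1}{800},\frac{q_2^2}{16000}\Big\}. \tag{13}$$

For a large number $N$, put

$$\epsilon=e^{-2kN},\qquad \nu=N^{-3},\qquad \lambda=q_1N/100,\qquad \ell=N^{-1/2}.$$

Below, constants $C$ are independent of $N$, $D_c$ and time. The symbol $o(1)$ refers to $N\to\infty$, with the same uniformity.

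In (1), choose

$$\chi=N,\quad\kappa=1,\quad\eta=\frac1\epsilon,\quad\sigma=\rho=\frac1{N\epsilon},\quad\alpha=\frac\nu{\epsilon^2},\quad\mu=\frac{D_c}\epsilon,\quad r=2\mu,$$

with $\delta=\eta-\rho$ and with $D_c$ fixed below. Then $\mathcal R_D=2\nu/\epsilon>1$. In the variables $t/\epsilon$, $x/\sqrt\epsilon$ and $\epsilon\alpha m$, again called $t,x,m$, the system is

$$
\begin{aligned}
h_t&=(1-h)/N-mh, & m_t&=m_{xx}-(bm)_x+\nu f(c)-\epsilon m,\\
d_t&=mh-d, & c_t&=D_c(c_{xx}-c+2d),\qquad b=Nc_x/(1+c)^2 .
\end{aligned}
$$

The rescaling preserves ratios of speeds. The dispersion relation becomes
$$(\lambda'+1)(\lambda'+\epsilon-\gamma'^2)(\lambda'/D_c+1-\gamma'^2)=2\nu.$$
At $\gamma'=\sqrt\nu$ and $\lambda'=5\nu$, all factors are positive and the left side exceeds $2\nu$. So **the rescaled linear speed is at most $5N^{-3/2}$**. It suffices to produce damage that advances at speed at least $q_1$.

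Let $W(x)=e^{-|x|}$. Choose smooth data as follows.

* $0\le h(0)\le1$, with $h(0)=0$ on $[-N,-1/N]$ and $h(0)=1$ outside $(-N-1,0)$.
* $d(0,x)=(1-h(0,x))\,e^{x/q_0}$.
* $m(0)\ge0$ is supported in $[-1/4,0]$ and has mass $2e^{kN}$.
* $c(0)$ is $W*d(0)$ times a cutoff with values in $[0,1]$, wide enough that $\|c(0)-W*d(0)\|_{C^1}\le N^{-2}/2$.

The solution is classical. By (3), $c\le2$ and $|b|\le3N$. The rescaled form of (4), with $\vartheta=\epsilon/(8N)$, gives $\frac d{dt}\int m\psi\le-\frac\epsilon2\int m\psi+2\nu/\vartheta$. Hence

$$\int_x^{x+1}m(t,\cdot)\le\epsilon^{-2}=e^{4kN}\qquad\text{for all }t,x. \tag{14}$$

By the Gaussian upper bound, $m$ and therefore $d_t$ are bounded independently of $D_c$. The difference $v=c-W*d$ solves $v_t=D_c(v_{xx}-v)-W*d_t$. So $|v|$ and $|v_x|$ are at most $N^{-2}/2+2\|d_t\|_\infty/D_c$. Fix $D_c$ so large that

$$|c-W*d|\le N^{-2},\qquad |c_x-W'*d|\le N^{-2}\qquad\text{for all }t,x. \tag{15}$$

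### 5.2. The front

The tail mass $u(t,x)=\int_x^\infty m(t,\cdot)$ satisfies

$$\mathcal Lu:=u_t-u_{xx}+bu_x+\epsilon u=\nu\int_x^\infty f(c).$$

Define

$$P(t)=\max_{0\le\tau\le t}\ \min\{x\ge0:\ u(\tau,x)\le N^2\}\quad(t\ge0),\qquad P(t)=q_0t\quad(t<0).$$

This function is nondecreasing. It is continuous because $u(0,0)=0$ and $u(t,\cdot)$ is strictly decreasing for $t>0$. Let $T(y)$ be the first time at which $P=y$. Then

$$u(t,P(t))\le N^2\quad(t\ge0),\qquad u(T(y),y)=N^2\quad(y>0).$$

We compare the tissue with the profiles that result if each point is damaged instantly when $P$ passes it:

$$h^0=\mathbf 1_{\{y\ge P(t)\}},\qquad d^0=e^{-(t-T(y))}\mathbf 1_{\{y<P(t)\}}.$$

Put

$$Q(t)=\int d^0\,dy=\int_{-\infty}^te^{-(t-\tau)}dP(\tau),\qquad X=P-Q .$$

Then $X'=Q$, the function $e^tQ(t)$ is nondecreasing, and $Q=q_0$ for $t\le0$. Finally, let

$$\bar u=\bar u_1+\bar u_2,\qquad \bar u_1=N^2e^{-\lambda(x-P(t))},\qquad \bar u_2=N^{-2}e^{-\gamma(x-X(t))}.$$

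**Proposition 6.** For large $N$ and all $t\ge0$,

$$q_1\le Q(t)\le q_2,\qquad u(t,x)\le2\bar u(t,x)\quad\text{for }x\ge P(t). \tag{H}$$

*Proof.* The inequalities are strict at $t=0$. By the decay in Lemma 1, $\sup_{x\ge P(t)}u/\bar u$ is continuous in $t$. So it suffices to assume (H) on $[0,t_*]$ and to prove there that $u\le\bar u$ and $q_1<Q<q_2$.

All times below are at most $t_*$. By (H),

$$q_1(t-t')-q_2\le P(t)-P(t')\le q_2(t-t'+1)\qquad(t'\le t). \tag{16}$$

**Step 1: the tissue ahead is almost intact.** For $x\ge P(t)+\ell$ we have $\bar u_1\le\bar u_2$, so $u\le4\bar u_2$. Since $(1-h)_t\le m$ and $X'\ge q_1$,

$$\int_x^\infty d\le\int_x^\infty(1-h)\le\int_0^tu(\tau,x)\,d\tau\le CN^{-2}e^{-\gamma(x-X(t))}\qquad(x\ge P(t)+\ell). \tag{17}$$

As $d\le1$, it follows that $\int_x^\infty d\le Ce^{-\gamma(x-X)}$ for all $x$.

The function $\int_x^\infty c$ solves the $c$-equation with $d$ replaced by $\int_x^\infty d$. Since $X'\ge0$ and $\gamma<1$, a large multiple of $e^{-\gamma(x-X)}$, independent of $N$ and $D_c$, is a supersolution that dominates it initially. Therefore

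$$0\le\mathcal Lu\le C\nu e^{-\gamma(x-X)}. \tag{18}$$

**Step 2: the tissue behind is almost fully converted.** Let $0\le y\le P(t)-1/N$. Put $t_1=\max\{0,T(y-1)\}$ and $t_2=T(y+1/N)$. By (16), $t_2-t_1\le C$.

For $x\in[y,y+1/N]$ we have $u(t_2,x)\ge N^2$ and $u(t_1,x)\le1$. Between these times, (18) gives $u_t\le-m_x+3Nm+C\nu$. So $w(x)=\int_{t_1}^{t_2}m(\tau,x)\,d\tau$ satisfies

$$-w'+3Nw\ge N^2/2\qquad\text{on }[y,y+1/N].$$

Multiply by $e^{-3N(x-y)}$ and integrate. Since $w\ge0$, we get $w(y)\ge N/50$. From $h_t\le1/N-mh$ and (16),

$$h(t,y)\le e^{-N/50}+(t-t_1)/N\le C(1+P(t)-y)/N .$$

The final bound also holds on $[-N,-1/N]$, where $h\le t/N$.

Write $\|v\|_t=\int e^{-|y-P(t)|}|v(y)|\,dy$. The bounds just proved and (17) give $\|(h-h^0)(t)\|_t\le C\ell$.

For almost every $y$, the function $v=h+d-h^0-d^0$ is Lipschitz in time and satisfies
$$v_t=-v+(h-h^0)+(1-h)/N.$$
Moreover $\|v(0)\|_0\le C/N$, and $\|\cdot\|_t\le e^{q_2(t-t'+1)}\|\cdot\|_{t'}$ by (16). Since $q_2<1$, variation of constants yields

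$$\|(d-d^0)(t)\|_t\le C\ell. \tag{19}$$

**Step 3: the drift.** By (15) and (19), for $|x-P(t)|\le2$,

$$c=W*d^0+o(1),\qquad c_x=\int\operatorname{sgn}(y-x)\,e^{-|x-y|}d^0(t,y)\,dy+o(1). \tag{20}$$

By (16), $d^0\le e^{1-(P-y)/q_2}$. So by (13), all but at most $q_1/100$ of the mass $Q$ of $d^0$ lies in $[P-R,P]$. Using $e^{-1-R}\ge1/3$ and $1/9\le(1+c)^{-2}\le1$, we obtain

$$
\begin{aligned}
&b\le-2\lambda\ \text{ and }\ c\ge q_1/4 &&\text{on }[P,P+1],\\
&b\ge2\lambda &&\text{on }[P-1,P-R],\\
&|b|\le N(Q+o(1)) &&\text{on }[P-2,P+2],\\
&b\le C/N &&\text{on }[P+1,\infty).
\end{aligned}\tag{21}
$$

The last line follows from $c_x\le\int_x^\infty d+N^{-2}$ and (17).

**Step 4: $u\le\bar u$ for $x\ge P(t)$.** Otherwise $u-\bar u$ has a positive maximum on $\{0\le t\le t_*,\ x\ge P(t)\}$. It is attained at a point $(t_0,x_0)$ with $t_0>0$ and $x_0>P(t_0)$.

Replace $P(t)$ by the constant $P(t_0)$ in $\bar u_1$. This can only increase $\bar u$ for $t\le t_0$, so for the modified function $\mathcal Lu\ge\mathcal L\bar u$ at $(t_0,x_0)$. However,

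$$\mathcal L\bar u\ge\lambda(-b-\lambda)\bar u_1+\gamma(Q-\gamma-b)\bar u_2 .$$

By (21), the second term is at least $\gamma q_1\bar u_2/2$. The first term is nonnegative on $[P,P+1]$ and is $o(1)\bar u_2$ beyond $P+1$. By (18), $\mathcal Lu\le C\bar u_2/N$. This is a contradiction for large $N$.

**Step 5: $Q<q_2$.** Suppose that $Q(t_2)=q_2$. Let $t_1\in(0,t_2)$ be the last earlier time with $Q=q_2/2$, and put $a=P(t_1)$. Since $X$ increases, $P(t_2)\ge a+q_2/2$. So $t_3=T(a+q_2/20)$ lies in $(t_1,t_2)$, and $t_3-t_1\le C$ by (16).

During $[t_1,t_3]$, the profile $d^0$ has mass at most $q_2/20$ to the right of $a$, and mass at least $0.44\,q_2$ in $[P-R,a]$. By (20),
$$b\le-\Lambda:=-q_2N/200\qquad\text{on }[t_1,t_3]\times[a,a+1].$$
By (18) and $\Lambda\ge\lambda$, the function

$$e^{4kN}e^{-\Lambda(x-a)}+N^2e^{-\lambda(x-a)}+1+C\nu(t-t_1)$$

is a supersolution for $u$ on this rectangle. It dominates $u$ at $x=a$, by (14) and $u(t,P(t))\le N^2$. It dominates $u$ at $x=a+1$ and at $t=t_1$, by Step 4. Evaluating at $(t_3,a+q_2/20)$ gives

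$$N^2\le e^{(4k-q_2^2/4000)N}+1+o(1),$$

which contradicts (13).

**Step 6: the aggregate keeps its mass.** Put $\xi=x-X(t)+1/2$, $\Psi=(1-e^{-\lambda\xi})_+$ and $I=\int m\Psi\,dx$. The singular part of $\Psi_{xx}$ is nonnegative. For $\xi>0$,

$$\Psi_t+\Psi_{xx}+b\Psi_x=\lambda e^{-\lambda\xi}(b-Q-\lambda).$$

By (21), this is nonnegative for $\xi\le1/4$. For $\xi\ge1/4$ it is at least $-CN^2e^{-\lambda/4}\Psi\ge-\epsilon\Psi$, by (13). The lower bound for $c$ in (21) gives $\int f(c)\Psi\ge q_1/30$. Hence

$$I'\ge-2\epsilon I+\nu q_1/30 .$$

The right side is positive when $I\le e^{kN}$, and $I(0)\ge e^{kN}$. Therefore

$$u(t,X(t)-1/2)\ge I(t)\ge e^{kN}. \tag{22}$$

**Step 7: $Q>q_1$.** We first record a lower barrier. Let $v_l$ solve the heat equation on $(0,l)$, with zero initial value and boundary values $1$ at $0$ and $0$ at $l$. For $t>0$ it is positive in the interior and nonincreasing in $x$.

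Suppose that, on a time interval starting at $\tau$, we have $u(\cdot,x_0)\ge u_0$ and $b\ge-\beta$ on $[x_0,x_0+l]$, where $\beta\ge0$. Then on that rectangle

$$u(t,x)\ge u_0\,e^{-\epsilon(t-\tau)-\beta(x-x_0)}\,v_l(t-\tau,x-x_0). \tag{23}$$

Indeed, the right side is nonincreasing in $x$, so replacing $b$ by $-\beta$ can only increase its image under $\mathcal L$. After that replacement the image is a nonnegative multiple of $\partial_xv_l\le0$. So the right side is a subsolution, and (23) follows by comparison.

Now suppose that $Q(t_2)=q_1$. Since $e^tQ$ is nondecreasing, we have $t_1:=t_2-1>0$ and $Q\le3q_1$ on $[t_1,t_2]$. Put $a=P(t_1)$. On this time interval $a\le P\le a+4q_1\le a+R$. By (21) and (22),

$$u(t,a-\tfrac34)\ge e^{kN},\qquad b\ge0\ \text{ on }[a-\tfrac34,a-R],\qquad b\ge-4q_1N\ \text{ on }[a-1,a+1].$$

Apply (23) on $[a-3/4,a-R]$ with $\tau=t_1$ and $\beta=0$. It gives $u(t,a-2R)\ge e^{kN}/C$ for $t\in[t_1+1/2,t_2]$.

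Apply (23) again on $[a-2R,a+1]$, with $\tau=t_1+1/2$ and $\beta=4q_1N$. By (13),

$$u(t_2,a+R)\ge C^{-1}e^{(k-12Rq_1)N}>N^2 .$$

But $P(t_2)\le a+R$ implies $u(t_2,a+R)\le N^2$. This contradiction completes the proof of the proposition. ∎

**End of the proof of Theorem C.** Estimates (16) and (19) now hold for all times. Together with the concentration of $d^0$ shown in Step 3, they give

$$P(t)\ge q_1t-q_2,\qquad \int_{P(t)-R}^{P(t)}d(t,y)\,dy\ge q_1/2 .$$

So $\liminf_{t\to\infty}\sup_{x\ge st}d>0$ for every $s<q_1$. Choose $N$ so large that also $5\Theta N^{-3/2}<q_1$, and undo the rescaling. ∎
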